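\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\VV{\mathcal{V}}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\inte{int}
\DeclareMathOperator\ri{ri}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{On univoque points and universal codings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An expansion is universal if it contains every finite word. We prove a rigidity theorem for self-similar convex sets in $\RR^d$ generated by homotheties without exact overlaps. A closed invariant set that meets the interior contains either a point with an essentially unique coding, or a finite invariant family of parallel sections spanned by vertices. No separation condition is needed, and the contraction ratios may differ. As a consequence we find, in every dimension and up to countably many exceptions, the sharp threshold above which all interior points have a universal coding. For simplices of dimension at least $300$ we remove the exceptions, and we show that the remainders of every interior point become dense at all large times. On the line, every point has either dense remainders or subexponentially many codings, and the points without a universal coding have the same Hausdorff dimension as the univoque set.

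\bigskip
{\it AMS 2020 subject classification}: 11A63 (primary), 28A80, 28A78 (secondary)

\bigskip
{\it Key words and phrases}: Beta-expansion, univoque set, universal expansion, exact overlap, fat Sierpi\'nski simplex.
\end{abstract}

\section{Introduction and main results}

Expansions in a noninteger base $\beta$ show two opposite kinds of behaviour. At one extreme are the {\em univoque} numbers, which have a single expansion because their remainders never enter the region where two digits are allowed. Allaart \cite{Allaart} determined when such remainders can come arbitrarily close to that region. At the other extreme are the numbers with a {\em universal} expansion, in which every finite word occurs. This paper asks whether the first phenomenon is the only obstruction to the second.

For the digits $\{0,1\}$ and any $\beta<2$, almost every point has a universal expansion \cite{Sid03}. Statements about {\em every} point are harder. Erd\H{o}s and Komornik \cite{EK} showed that all interior points have one if the gaps between consecutive sums of distinct powers of $\beta$ tend to zero. Komornik conjectured that the gaps do so for every non-Pisot $\beta$ below the golden ratio (see \cite{Feng}). This is known for $\beta\leq 2^{1/3}$ \cite{EK,AK}, and for $\beta<\sqrt2$ when $\beta^2$ is not a Pisot number \cite{Feng}. In higher dimensions, Sidorov \cite{Sid07} studied the number of codings of points in self-similar polytopes. Baker and Kong \cite{BK} proved that every interior point has a universal coding once the common contraction ratio is close enough to $1$.

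Our setting includes all of these. Let $A$ be a finite alphabet, and let
\begin{equation*}
f_a(x)=r_ax+(1-r_a)p_a, \qquad 0<r_a<1,\quad p_a\in\RR^d,\quad a\in A.
\end{equation*}
We assume that the attractor $P=\bigcup_a f_a(P)$ is convex and has nonempty interior, so that $P$ is the convex hull of the points $p_a$. For a word $u=a_1\cdots a_n$ put $f_u:=f_{a_1}\circ\dots\circ f_{a_n}$, $r_u:=r_{a_1}\cdots r_{a_n}$ and $T_u:=f_u^{-1}$. The system has {\em no exact overlaps} if $f_u\neq f_v$ whenever $u\neq v$. A sequence $a_1a_2\cdots$ is a {\em coding} of $x$ if $T_{a_1\cdots a_n}x\in P$ for all $n$. The sets of {\em remainders} of $x$ are
\begin{equation*}
R_n(x):=\{T_ux:u\in A^n\}\cap P, \qquad R(x):=\bigcup_{n\geq0}R_n(x).
\end{equation*}

Write $F(x)$ for the smallest face of $P$ containing $x$, and $\ri$ for relative interior. A word $u$ is {\em inner} for $x$ if $T_ux\in\ri F(x)$, and a coding of $x$ is inner if all its prefixes are. We call $x$ {\em nearly univoque} if it is not a vertex of $P$ and has at most one inner coding. For an interior point and the digits $\{0,\dots,\alpha\}$, an inner coding is simply a $\beta$-expansion that ends in neither $0^\infty$ nor $\alpha^\infty$.

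A compact set $K\subset P$ is {\em invariant} if $T_ux\in K$ whenever $x\in K$ and $u$ is inner for $x$. A {\em section} parallel to a linear subspace $V$ is a set $(y+V)\cap P$ with $y\in\inte P$. A section is a {\em diagonal} if all its extreme points are vertices of $P$. There are finitely many diagonals, $P$ is one of them, and a simplex has no other.

Our main result is in the spirit of the theorems of Furstenberg \cite{Furstenberg} and Berend \cite{Berend} on closed sets invariant under several expanding maps.

\begin{theorem} \label{thm:rigidity}
Assume there are no exact overlaps. Let $K$ be an invariant set that meets $\inte P$ and contains no nearly univoque point. Then $K$ contains a nonempty invariant set which is a union of parallel diagonals. In particular, if $P$ is a simplex, then $K=P$.
\end{theorem}

\begin{corollary} \label{cor:universal}
Assume there are no exact overlaps and no nearly univoque points. Then every interior point has a universal coding if and only if no nonempty union of parallel diagonals of dimension less than $d$ is invariant. This condition always holds when $P$ is a simplex.
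\end{corollary}

Diagonals do occur. In a square, take ratios close to $3/4$ at two opposite corners and close to $1/3$ at the other two. The segment joining the first two corners misses both small squares, so it is invariant.

For equal ratios we obtain the sharp form of the theorem of Baker and Kong. Let $\theta_d$ be the positive root of $\theta+\theta^{d+1}=1$, and put
\begin{equation*}
\lambda_d:=\max\Big\{\frac{d}{d+1},\,\theta_d\Big\}.
\end{equation*}
Thus $\lambda_1\approx0.618$ is the reciprocal of the golden ratio, $\lambda_2\approx0.682$, and $\lambda_d=d/(d+1)$ for $d\geq3$. The constants $d/(d+1)$ and $\theta_2$ appear in \cite{Sid07}, as thresholds for the absence of holes and for multiple codings in the triangle.

\begin{theorem} \label{thm:threshold}
Let the points $p_a$ be distinct and affinely span $\RR^d$, let $P$ be their convex hull, and let $r_a=\lambda$ for all $a$.
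\begin{enumerate}[(i)]
\item If $\lambda>\lambda_d$ and $\lambda$ is not a root of a nonzero polynomial with coefficients in $\{0,\pm1\}$, then every interior point of $P$ has a universal coding.
\item If $\lambda\leq\lambda_d$ and $\#A=d+1$, then some interior point of $P$ has none.
\end{enumerate}
\end{theorem}

Part (i) applies to all rational and all transcendental $\lambda>\lambda_d$, and its exceptional set does not depend on the points $p_a$. For simplices of high dimension, a separate argument removes the exceptions and gives more.

\begin{theorem} \label{thm:high}
In the setting of Theorem \ref{thm:threshold}, let $\#A=d+1$ and $d\geq300$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\lambda>d/(d+1)$;
\item every interior point of $P$ has a universal coding;
\item $R_n(x)\to P$ in the Hausdorff metric for every $x\in\inte P$.
\end{enumerate}
\end{theorem}

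Statement (iii) is the counterpart of the vanishing of gaps in Komornik's conjecture.

On the line, the method of Theorem \ref{thm:rigidity} also works in the presence of univoque points. Let $U$ be the set of points with a unique coding, and let $N_n(x):=\#\{u\in A^n:T_ux\in P\}$.

\begin{theorem} \label{thm:line}
Let $P=[0,1]$.
\begin{enumerate}[(i)]
\item If $R(x)$ is not dense in $P$, then $\#(R_n(x)\cap C)\leq e^{o(n)}$ for every compact set $C\subset(0,1)$. If in addition there are no exact overlaps, then $N_n(x)=e^{o(n)}$.
\item If there are no exact overlaps and $\sum_a r_a>1$, then the set of points without a universal coding has Hausdorff dimension $\dim_H U$.
\end{enumerate}
\end{theorem}

One might hope that the absence of exact overlaps could be replaced by a non-Pisot condition, as in Komornik's conjecture. For general integer digits this is false.

\begin{proposition} \label{prop:example}
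Take the base $5/2$ and the digits $\{0,5,7,12\}$. There are no nearly univoque points, yet $10/3$ has exactly two remainders. The gaps between consecutive finite sums $\sum_{i\geq0}a_i(5/2)^i$ have lower limit $0$ and upper limit at least $14/3$.
\end{proposition}

We do not prove Komornik's conjecture itself, and in low dimensions we leave out countably many ratios. The following questions remain.

\begin{question}
Does Theorem \ref{thm:threshold}(i) hold for all $\lambda>\lambda_d$ such that $1/\lambda$ is not a Pisot number?
\end{question}

\begin{question}
If $P$ is a simplex and the hypotheses of Corollary \ref{cor:universal} hold, must $R_n(x)\to P$ for every interior point $x$?
\end{question}

The proofs use some familiar ideas. Adding up small, disjointly supported near-overlaps to form a long progression goes back to Drobot \cite{Drobot}; see also \cite{EK,FHOR}. There one may place a near-overlap at any position, which is not possible along the codings of a prescribed point. Our main step, Proposition \ref{prop:progression}, replaces that freedom by a counting argument. It brings overlaps of unknown and possibly superexponentially small size to a common scale. A related difficulty is overcome for measures in the recent proofs of the exact overlaps conjecture on the line \cite{KK,OpenAI}, which we do not use. For Theorem \ref{thm:high} we reserve an arithmetic progression of digit positions, as in \cite{EK,AK,Feng}; the new point is to do so without raising the threshold.

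Section \ref{sec:prelim} collects elementary lemmas and proves Proposition \ref{prop:example}. The counting argument is in Section \ref{sec:main}, together with Theorems \ref{thm:rigidity} and \ref{thm:line}. Section \ref{sec:equal} treats equal ratios.

\section{Preliminaries} \label{sec:prelim}

We use the maximum norm $|\cdot|$ and rescale so that $\diam P\leq1$. Let $r_{\min}$ and $r_{\max}$ be the extreme values of $r_a$. Write $P=\{y:\phi_i(y)\geq0\text{ for all }i\}$, with one affine function $\phi_i$ for each facet.

Let $F$ be a face. If $y\in F$ and $T_ay\in P$, then both $p_a$ and $T_ay$ lie in $F$. Hence $F$ is the attractor of the maps $f_a$ with $p_a\in F$, and a point of $F$ has the same codings and the same inner codings in this subsystem as in the full system. Each vertex of $P$ is one of the $p_a$, so a universal coding of an interior point is inner.

If $u$ is inner for $y$, then for each $i$,
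\begin{equation} \label{eq:facets}
\text{either}\quad \phi_i(T_uy)>0, \qquad\text{or}\quad \phi_i\circ T_u=r_u^{-1}\phi_i .
\end{equation}
Indeed, if $\phi_i(T_uy)=0$, then $\phi_i$ vanishes on $F(y)$, and so it vanishes at $p_a$ for every letter $a$ of $u$.

\begin{lemma} \label{lem:closure}
Let $E\subset\inte P$, and suppose $T_uy\in E$ whenever $y\in E$ and $T_uy\in\inte P$. Then $\overline E$ is invariant.
\end{lemma}

\begin{proof}
Let $y_n\in E$ tend to $y$, and let $u$ be inner for $y$. By \eqref{eq:facets}, $T_uy_n\in\inte P$ for large $n$. So $T_uy_n\in E$, and $T_uy\in\overline E$.
\end{proof}

In particular, for $x\in\inte P$ the closure $K(x)$ of $R(x)\cap\inte P$ is invariant.

\begin{lemma} \label{lem:concatenate}
Let $x\in\inte P$. If $R(y)$ is dense in $P$ for all $y\in R(x)\cap\inte P$, then $x$ has a universal coding.
\end{lemma}

\begin{proof}
For such a $y$ and any word $w$, there is $u$ with $T_uy\in\inte f_w(P)$. Then $T_{uw}y\in\inte P$. Start from $x$ and repeat this for each word $w$ in turn.
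\end{proof}

\begin{lemma} \label{lem:sections}
Let $K$ be invariant, $V$ a linear subspace, and $y\in P$.
\begin{enumerate}[(i)]
\item If $K\supset(y+V)\cap P$, then $K\supset(T_uy+V)\cap\inte P$ for every word $u$.
\item If $y\in\inte P$ has an inner coding and $K$ contains a neighbourhood of $y$ in $y+V$, then $K$ contains a section parallel to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in(T_uy+V)\cap\inte P$. Then $f_u(z)\in(y+V)\cap\inte P$, and $u$ is inner for $f_u(z)$. This gives (i). For (ii), let $u$ be a long prefix of an inner coding of $y$. Then $|f_u(z)-y|\leq r_u$, so $f_u(z)\in K$ and $z\in K$. As $K$ is closed, it contains the section through $T_uy$.
\end{proof}

The {\em scale} of a number $t>0$ is the integer $s$ with $2^{-s-1}<t\leq2^{-s}$. For a finite set $S\subset\RR^d$ and $y\in S$, let $b_S(y)$ be the number of different scales among the distances from $y$ to the other points of $S$. Put $\kappa:=4^d$. The next lemma is a metric version of Kraft's inequality.

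\begin{lemma} \label{lem:kraft}
For every finite set $S\subset\RR^d$, we have $\sum_{y\in S}\kappa^{-b_S(y)}\leq1$.
\end{lemma}

\begin{proof}
We use induction on $\#S$, the case $\#S\leq1$ being clear. Let $s$ be the scale of $\diam S$. Split $S$ into at most $\kappa$ parts of diameter at most $2^{-s-2}$; these are proper subsets. Every $y\in S$ is at distance at least $\frac12\diam S>2^{-s-2}$ from some point of $S$. So $b_S(y)\geq b_{S'}(y)+1$, where $S'$ is the part containing $y$. By induction, each part contributes at most $1/\kappa$ to the sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Here $P=[0,8]$ and $T_ay=\frac52y-a$. If $2<y<6$, then $\frac52y$ lies in one of the intervals $(5,8)$, $(7,13)$, $(12,15)$, so two digits are inner for $y$. Repeating the digit $0$ carries any point of $(0,2]$ into $(2,5]$, and the points of $[6,8)$ are symmetric to these. Hence no point is nearly univoque.

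At $10/3$ only the digits $5$ and $7$ are allowed, and they lead to $10/3$ and $4/3$. At $4/3$ only $0$ is allowed, and it leads to $10/3$. Thus $R(10/3)=\{4/3,10/3\}$. Put $t_n:=\frac{10}3(\frac52)^n$. A sum not exceeding $t_n$ uses only exponents below $n$, so no sum lies in $(t_n-8,t_n-\frac{10}3)$. This gives the upper limit.

Next, different words of length $n$ over $\{0,5,12\}$ have different sums. Otherwise $5/2$ would be a root of a nonzero polynomial with coefficients in $\{0,\pm5,\pm7,\pm12\}$. Its leading coefficient would be even, hence $\pm12$, which is impossible because $12>12\sum_{i\geq1}(2/5)^i$. These $3^n$ sums lie in $[0,8(5/2)^n]$, so the lower limit is $0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:rigidity} and \ref{thm:line}} \label{sec:main}

We first isolate the situation in which the counting argument applies. For a closed ball $B$, let $2B$ be the concentric closed ball of twice the radius. Once $\ell$ is fixed, $w[i]$ denotes the prefix of $w$ of length $i\ell$.

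\begin{definition} \label{def:rich}
A point $x\in P$ is {\em rich} if there are $\ell\in\NN$ and $h>0$ with the following property. For arbitrarily large $n$ there are a set $W\subset A^{n\ell}$ with $\#W\geq e^{hn}$, numbers $\rho_i$, and closed balls $B_i$ with $2B_i\subset\inte P$, such that for $1\leq i\leq n$ and $w,w'\in W$:
\begin{enumerate}[(a)]
\item $r_{w[i]}=\rho_i$ and $T_{w[i]}x\in B_i$;
\item $T_{w[i]}x=T_{w'[i]}x$ only if $w[i]=w'[i]$.
\end{enumerate}
\end{definition}

We denote the radius of $B_i$ by $\tau_i$.

\begin{proposition} \label{prop:progression}
Let $x$ be rich and $M\in\NN$. For each sufficiently large $n$ as in Definition \ref{def:rich}, there are $w\in W$, $j\leq n$ and a vector $v\neq0$ with $(M+1)|v|\leq\tau_j$, such that $R(x)$ contains points $y_0,\dots,y_M$ satisfying
\begin{equation} \label{eq:progression}
y_0=T_{w[j]}x, \qquad |y_k-y_0-kv|\leq|v| \quad(0\leq k\leq M).
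\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: Parameters.} Put $r:=r_{\min}^\ell$, $c:=h/(2\log\kappa)$ and $c':=1+\log_2(1/r)$. Fix an integer $\nu>4c'M(4M)^d/c$.

If $r_u=r_{u'}$, then $T_{u'}-T_u$ is a constant vector. Let $\sigma(m)\in(0,1]$ be a lower bound for the norms of all the nonzero vectors of this kind that come from words of length at most $m\ell$. Choose increasing integers $L_p$ and $m_p$, $1\leq p\leq\nu$, in the order $L_1,m_1,L_2,m_2,\dots$, so that
\begin{equation} \label{eq:parameters}
2^{L_1}\geq M+1,\qquad m_p\geq 4(L_p+2)/c,\qquad 2^{1-L_{p+1}}\leq\sigma(m_p)r^{m_p}.
\end{equation}
None of these choices depends on $n$. Partition $\{1,\dots,n\}$ into consecutive intervals $(i,j]$ of length $m_p$, the last possibly shorter, and call them the {\em blocks of level $p$}.

\medskip
{\em Step 2: A word with many alternatives at every level.} For $w\in W$ and a block $I=(i,j]$, define
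\begin{equation*}
S(w,I):=\{T_{w'[j]}x: w'\in W,\ w'[i]=w[i]\},\qquad b(w,I):=b_{S(w,I)}(T_{w[j]}x).
\end{equation*}
By (b), the points of $S(w,I)$ correspond bijectively to the ways of continuing $w[i]$ through $I$ within $W$. Applying Lemma \ref{lem:kraft} to the blocks of level $p$, from the last to the first, gives
\begin{equation*}
\sum_{w\in W}\kappa^{-\sum_I b(w,I)}\leq1.
\end{equation*}
So at most $\kappa^{cn}=e^{hn/2}$ words have $\sum_Ib(w,I)\leq cn$. For large $n$ we have $\nu e^{hn/2}<\#W$. We can therefore fix $w\in W$ such that $\sum_Ib(w,I)>cn$ at each of the $\nu$ levels.

For each block $I=(i,j]$ of level $p$ and each scale counted by $b(w,I)$, choose one vector $\Delta\in S(w,I)-T_{w[j]}x$ whose norm has that scale. If $|\Delta|\leq2^{-L_p}\tau_j$, call $(p,I,\Delta)$ a {\em move}, and call $D:=\rho_j\Delta$ its {\em displacement}. Since $|\Delta|\leq2\tau_j$ always, at most $L_p+2$ of the vectors chosen for a block fail to be moves. By \eqref{eq:parameters}, each level has at least $cn/2$ moves when $n$ is large.

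To {\em perform} a move means to replace the factor $u$ of $w$ in the block $I$ by the corresponding factor $u'$, for which $r_{u'}=r_u$ and $T_{u'}=T_u+\Delta$. This changes $T_{w[t]}x$ by $D/\rho_t$ for every $t\geq j$. The effects of moves in disjoint blocks add up, because no move changes a ratio.

\medskip
{\em Step 3: Many disjoint moves with almost the same displacement.} All displacements satisfy $r^n\sigma(m_\nu)\leq|D|\leq1$. For large $n$ their norms thus have at most $c'n$ scales, and some scale $s$ is shared by at least $\nu c/(2c')$ moves. A given block of a given level supplies at most two of these, since its vectors $\Delta$ have norms of different scales. Keeping one move from each such block leaves more than $M(4M)^d$ moves.

Their blocks are pairwise disjoint. This is clear within a level. Consider moves in blocks $(i,j]$ and $(i',j']$ of levels $p>p'$, with displacements $D$ and $D'$. By \eqref{eq:parameters},
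\begin{equation*}
\rho_{j'}\sigma(m_{p'})\leq|D'|<2|D|\leq2^{1-L_p}\rho_j\leq\sigma(m_{p'})r^{m_{p'}}\rho_j .
\end{equation*}
Hence $\rho_{j'}<r^{m_{p'}}\rho_j$. This forces $j'>j+m_{p'}$, and so $i'>j$.

Now divide $[-2^{-s},2^{-s}]^d$ into $(4M)^d$ cubes of side $2^{-s-1}/M$. One cube contains the displacements $D_1,\dots,D_M$ of $M$ of our moves, which we list in the order of their blocks. Then $|D_k-D_M|\leq|D_M|/M$ for each $k$.

Let $j$ be the right end of the last of these blocks, and put $v:=D_M/\rho_j$. By the definition of a move, $(M+1)|v|\leq\tau_j$. Performing the first $k$ moves turns $y_0=T_{w[j]}x$ into
\begin{equation*}
y_k:=y_0+(D_1+\dots+D_k)/\rho_j ,
\end{equation*}
which satisfies \eqref{eq:progression}. Finally $y_k\in2B_j\subset P$, so $y_k$ is a remainder of $x$.
\end{proof}

\begin{lemma} \label{lem:segment}
Under the hypotheses of Theorem \ref{thm:rigidity}, $K\cap\inte P$ contains a segment of positive length.
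\end{lemma}

\begin{proof}
Put $\psi:=\min_i\phi_i$. Every $z\in K$ has an inner letter $a$; at a vertex we take $p_a=z$. By \eqref{eq:facets}, there is $\gamma_z>0$ such that $\psi(T_ay)\geq\min\{\psi(y)/r_{\max},\gamma_z\}$ for all $y\in P$ near $z$. By compactness there is $\gamma>0$ such that each $y\in K$ has a letter $a$ with
\begin{equation} \label{eq:steer}
\psi(T_ay)\geq\min\{\psi(y)/r_{\max},\,\gamma\}.
\end{equation}
Let $C:=\{y\in K:\psi(y)\geq\gamma\}$. Using \eqref{eq:steer}, we can steer any $y\in K\cap\inte P$ into $C$ and keep it there, after a number of steps bounded in terms of a lower bound for $\psi(y)$. In particular $C\neq\emptyset$.

Each $y\in C$ has two different inner words of equal length, and they are inner for all nearby points too. By compactness and steering, there is $\ell_0$ such that each $y\in C$ has two different words $u$ of length $\ell_0$ with $T_uy\in C$.

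Choose $\delta>0$ so that the closed $2\delta$-neighbourhood of $C$ lies in $\inte P$. Cover $C$ by $N$ balls of radius $\delta$ with centres in $C$. Fix $x\in C$, and let $\ell=k\ell_0$. There are at least $2^{kn}$ words $w\in A^{n\ell}$ with $T_{w[i]}x\in C$ for all $i\leq n$. Classify them by recording, for each $i$, the ratio $r_{w[i]}$ and one of the $N$ balls that contains $T_{w[i]}x$. Words of length $\ell$ have at most $(\ell+1)^{\#A}$ ratios, so there are at most $(N(\ell+1)^{\#A})^n$ classes. For a suitably large $k$, some class therefore has at least $2^n$ words. It satisfies (a) by construction. It satisfies (b) because two maps $T_u$ with the same ratio that agree at $x$ are equal, and there are no exact overlaps. So $x$ is rich.

Given $M$, Proposition \ref{prop:progression} provides $y_0\in C$, $v$ and $y_1,\dots,y_M$, with $(M+1)|v|\leq\delta$. Steering within $C$, choose $u$ such that
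\begin{equation*}
T_uy_0\in C,\qquad r_{\min}\delta<(M+1)|v|/r_u\leq\delta .
\end{equation*}
The points $T_uy_k$ lie within $\delta$ of $C$. They are thus interior remainders of $x$, and belong to $K$. Moreover, $T_uy_k$ is within $\delta/M$ of $T_uy_0+kv/r_u$. Letting $M\to\infty$ along a subsequence, we find in $K\cap\inte P$ a segment of length at least $r_{\min}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $V$ be a subspace of the largest possible dimension such that $K$ contains a section parallel to $V$. By Lemmas \ref{lem:segment} and \ref{lem:sections}(ii), $\dim V\geq1$. We claim that every section $S\subset K$ parallel to $V$ is a diagonal. Granting this, there are only finitely many such sections, and their union is invariant by Lemmas \ref{lem:sections}(i) and \ref{lem:closure}.

Suppose an extreme point $z$ of $S$ is not a vertex of $P$. Then $F:=F(z)$ has positive dimension. No nonzero vector of $V$ is parallel to $F$, since $z$ is extreme in $S$. Let
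\begin{equation*}
K':=\overline{\{T_uz: u\text{ is inner for }z\}}\subset K\cap F .
\end{equation*}
By Lemma \ref{lem:closure}, $K'$ is invariant for the subsystem with attractor $F$. It meets $\ri F$ and contains no nearly univoque point. Lemma \ref{lem:segment}, applied to this subsystem, gives a segment $J\subset K'\cap\ri F$ of positive length.

By Lemma \ref{lem:sections}(i), $K$ contains $(T_uz+V)\cap\inte P$ for every $u$. Since $K$ is closed, it contains $(J+V)\cap\inte P$. Let $z'$ be the midpoint of $J$, and take $y\in S\cap\inte P$. For small $t>0$ the point $y':=z'+t(y-z)$ is interior to $P$. Indeed, if $\phi_i$ vanishes on $F$, then $\phi_i(y')=t\phi_i(y)>0$, and otherwise $\phi_i(z')>0$.

So $K$ contains a neighbourhood of $y'$ in $y'+V'$, where $V'$ is spanned by $V$ and the direction of $J$. As $y'\in K$, it has an inner coding. By Lemma \ref{lem:sections}(ii), $K$ contains a section parallel to $V'$. This contradicts the choice of $V$.
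\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
If there is no such union, then $K(x)=P$ for every interior $x$ by Theorem \ref{thm:rigidity}, and Lemma \ref{lem:concatenate} applies. If there is one, its points have nowhere dense sets of remainders, and hence no universal coding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
(i) Suppose $\#(R_N(x)\cap C)\geq e^{hN}$ for some $h>0$ and infinitely many $N$. We show that $x$ is rich. For each point of $R_N(x)\cap C$, select the lexicographically least word of length $N$ that leads to it. Two different prefixes of selected words, of the same length, give different remainders. Otherwise the larger prefix could be replaced by the smaller. Fix a large $\ell$, put $n:=\lfloor N/\ell\rfloor$, and truncate the selected words to length $n\ell$. This gives at least $(\#A)^{-\ell}e^{h\ell n}$ words satisfying (b).

Let $\psi(y):=\min\{y,1-y\}$. For such a word $w$, define $j_i$ by
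\begin{equation*}
2^{-j_i}\leq\psi(T_{w[i]}x)<2^{1-j_i},\qquad 0\leq i\leq n .
\end{equation*}
We have $\psi(T_ay)\leq\psi(y)/r_a$ whenever $T_ay\in P$. So $j_{i+1}-j_i\geq-b\ell$ for an integer $b$ depending only on the system, and $j_n$ is bounded in terms of $C$ and $\ell$. For large $n$, the $n$ nonnegative integers $j_{i+1}-j_i+b\ell$ have sum at most $2b\ell n$. The number of possible sequences $(j_i)$ is therefore at most
\begin{equation*}
\binom{(2b\ell+1)n}{n}\leq\big(e(2b\ell+1)\big)^n .
\end{equation*}
The set $\{2^{-j}\leq\psi<2^{1-j}\}$ is covered by four balls $B$ of radius $2^{-j-2}$ with $2B\subset(0,1)$. Recording these balls and the ratios $r_{w[i]}$ splits the words into at most $(4e(2b\ell+1)(\ell+1)^{\#A})^n$ classes. This is less than $e^{h\ell n/2}$ if $\ell$ is large. The largest class shows that $x$ is rich.

Given $M$, Proposition \ref{prop:progression} yields an interval $J\subset P$ of length $M|v|$, each point of which is within $2|v|$ of $R(x)$. Take a prefix $u$ of a coding of its midpoint with $r_{\min}M|v|/2<r_u\leq M|v|/2$. Then $f_u(P)\subset J$. For $t\in(0,1)$, apply $T_u$ to a remainder of $x$ within $2|v|$ of $f_u(t)$. The image is within $4/(r_{\min}M)$ of $t$, so for large $M$ it lies in $P$ and is a remainder of $x$. Hence $R(x)$ is dense.

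Now assume there are no exact overlaps, and let $S:=\bigcup_{a\neq a'}f_a(P)\cap f_{a'}(P)$. Maps with a common fixed point commute, so $0,1\notin S$. Suppose $N_n(x)>1$. Each word counted by $N_n(x)$ is determined by its longest proper prefix $u$ with $T_ux\in S$, together with the next letter. In turn, $u$ is determined by $r_u$ and $T_ux$. Thus
\begin{equation*}
N_n(x)\leq \#A\cdot n^{\#A}\sum_{i<n}\#(R_i(x)\cap S),
\end{equation*}
and the second assertion follows from the first.

\medskip
(ii) Since $\sum_ar_a>1$, the set $S$ contains some $f_w(P)$. So no point of $U$ has a universal coding. Let $E$ be the set of $x$ for which $R(x)$ is not dense. By Lemma \ref{lem:concatenate}, every point without a universal coding lies in $\bigcup_uf_u(E)$. It remains to show that $\dim_HE\leq s$ for each $s>\dim_HU$.

Let $\VV$ be the set of words $v$ for which there is a point $x_v\in P$ all of whose codings begin with $v$. It is closed under taking factors. We claim that
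\begin{equation} \label{eq:pressure}
Z_\ell:=\sum_{v\in\VV\cap A^\ell}r_v^s\to0\qquad(\ell\to\infty).
\end{equation}
The argument follows Furstenberg's for subshifts \cite{Furstenberg}. Let $\Sigma$ be the compact set of sequences with all prefixes in $\VV$, and let $X$ be the set of points they code. If $a_1a_2\cdots\in\Sigma$ codes $x$, then $T_{a_1\cdots a_n}x$ is a limit of points lying in no $f_a(P)$ with $a\neq a_{n+1}$. So either $x\in U$, or some remainder of $x$ is an endpoint of some $f_a(P)$. Thus $X\setminus U$ is countable, and $\mathcal H^s(X)=0$.

For $0<\rho<1$, consider the words $v\in\VV$ that have $r_v\leq\rho$ but no proper prefix with this property. Each of the intervals $f_v(P)$ contains a point $x_v$ lying in none of the others, so no three of them meet. Hence at most $6/r_{\min}$ of them meet a given interval of length $\rho$. From $\mathcal H^s(X)=0$ and compactness, we obtain a finite set $\VV_0$ with $\sum_{v\in\VV_0}r_v^s\leq1/2$ such that each sequence in $\Sigma$ begins with a word of $\VV_0$. By compactness again, so does each sufficiently long word of $\VV$. Every word of $\VV$ is therefore a concatenation of words of $\VV_0$ followed by a word of bounded length. This proves \eqref{eq:pressure}.

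Fix $\ell$ and $t\in(0,1)$ with $Z:=Z_\ell+t(\#A)^\ell<1$, and then $\varepsilon>0$ with $t^{-\varepsilon}Z<1$. Let $W_n$ be the set of words made of $n$ blocks of length $\ell$, at most $\varepsilon n$ of which lie outside $\VV$. Then
\begin{equation*}
\sum_{u\in W_n}r_u^s\leq(t^{-\varepsilon}Z)^n .
\end{equation*}
Let $x\in E$. Build a prefix $u$ of length $n\ell$ of a coding of $x$ by always choosing an allowed letter with the fewest continuations to that length. This path meets $S$ at most $\log_2N_{n\ell}(x)=o(n)$ times before its end, by (i). A block during which it avoids $S$ belongs to $\VV$. So $x\in\bigcup_{u\in W_n}f_u(P)$ for all large $n$, and $\mathcal H^s(E)=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:threshold} and \ref{thm:high}} \label{sec:equal}

In this section all ratios equal $\lambda$, and $q:=1/\lambda$. For a simplex with vertices $p_0,\dots,p_d$, we represent a point by its {\em state} $z=(z_0,\dots,z_d)$, the vector of its barycentric coordinates divided by $1-\lambda$. The coordinates of a state add up to $H:=1/(1-\lambda)$. With $e_i$ denoting the unit vectors,
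\begin{equation} \label{eq:state}
T_iz=q(z-e_i),\qquad\text{and $i$ is inner for $z$ if and only if $z_i>1$.}
\end{equation}
If $\lambda>d/(d+1)$, then $H>d+1$. So every state has an inner letter, and the attractor is the whole simplex.

\begin{lemma} \label{lem:simplex}
If $\lambda>\lambda_d$, the system on the $d$-simplex has no nearly univoque point.
\end{lemma}

\begin{proof}
Every inner word extends to an inner coding. Suppose a point other than a vertex has only one inner coding $a_1a_2\cdots$, and let $z^n$ be its state after $n$ letters. Then $z^n_i\leq1$ for $i\neq a_{n+1}$. The coding is not constant, so we may fix $n\geq1$ with $a_n\neq a_{n+1}$.

If the letter $i$ does not occur after position $n$, then $z^n_i=0$. Otherwise let $n+1+j$ be its first such position. Then $a_{n+j}\neq i$, and
\begin{equation*}
z^n_i=\lambda^{j-1}z_i^{n+j-1}\leq\lambda^{j-1}.
\end{equation*}
Different letters have different values $j\geq0$. Hence $H\leq\sum_{j=0}^d\lambda^{j-1}$, which is the inequality $\lambda+\lambda^{d+1}\leq1$. This contradicts $\lambda>\theta_d$.
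\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(i) Consider first a simplex of dimension $k$, where $1\leq k\leq d$. By \eqref{eq:state}, an exact overlap would make $\lambda$ a root of a nonzero polynomial with coefficients in $\{0,\pm1\}$. Also $\lambda>\lambda_d\geq\lambda_k$. By Lemma \ref{lem:simplex} and Theorem \ref{thm:rigidity}, each point in the relative interior of the simplex has a dense set of remainders.

For general $P$, Carath\'eodory's theorem shows that the attractor is $P$. It also places each $y\in\inte P$ in the relative interior of a simplex spanned by some of the $p_a$. That relative interior lies in $\inte P$, so $y$ has an inner coding.

Fix $x\in\inte P$. Choose a section $(y+V)\cap P\subset K(x)$, with $y\in\inte P$, for which $\dim V$ is maximal; we allow $V=\{0\}$. Suppose $V\neq\RR^d$, and let $\pi:\RR^d\to\RR^d/V$ be the projection. The point $\pi(y)$ is interior to $\pi(P)$. So it lies in $\ri\Gamma$ for a simplex $\Gamma$ of positive dimension whose vertices are among the $\pi(p_a)$. By the first paragraph, the points $\pi(T_uy)$ include a dense subset of $\Gamma$. By Lemma \ref{lem:sections}(i), the closed set $K(x)$ then contains $\pi^{-1}(\Gamma)\cap\inte P$. This set contains a neighbourhood of $y$ in an affine subspace of dimension greater than $\dim V$, and Lemma \ref{lem:sections}(ii) contradicts the choice of $V$. Therefore $K(x)=P$ for all interior $x$, and Lemma \ref{lem:concatenate} applies.

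(ii) If $\lambda\leq d/(d+1)$, the barycentre has no inner letter. If $d/(d+1)<\lambda\leq\theta_d$, consider the point coded by $(01\cdots d)^\infty$. At each step, the letters other than the next one have coordinates at most $\lambda/(1-\lambda^{d+1})\leq1$. So the periodic coding is the only inner one. In neither case is there a universal coding.
\end{proof}

For Theorem \ref{thm:high} we need three known facts.
\begin{enumerate}[(F1)]
\item If $1<Q<2$ is not a Pisot number, then the values at $Q$ of the polynomials with coefficients in $\{0,\pm1\}$ are dense in $\RR$ \cite[Theorem 1.1]{Feng}.
\item If $q>1$ and both $q^g$ and $q^{g+1}$ are Pisot numbers, then so is $q$ \cite[Lemma 2.7]{AK}.
\item Every Pisot number exceeds $1.32$ \cite{Siegel}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:high}]
If (i) fails, the barycentre has no inner letter, so (ii) and (iii) fail. Assume (i). By Lemma \ref{lem:concatenate} it suffices to prove (iii). We have $H>d+1$ and $q<1+1/300$, so $q^{14}<1.05$. By (F2) and (F3), we can fix $g$ such that $Q:=q^g$ lies in $[3/2,2)$ and is not a Pisot number. Note that $g>14$.

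\medskip
{\em Step 1: A rule for choosing letters.} Group twelve letters into six pairs, and call the other $d-11$ letters {\em ordinary}. Let $z$ be a vector with positive coordinates. A pair with coordinates $s\leq t$ has {\em quotient} $s/t$ and {\em threshold}
\begin{equation*}
\vartheta:=\begin{cases}1&\text{if }s/t\geq1/10,\\ 1.3&\text{if }s/t<1/10.\end{cases}
\end{equation*}
The pair is {\em due} if $t>\vartheta$. If it is not due, then $s\leq1$ and $s+t\leq2$. If moreover its quotient is less than $1/2$, then $s+t<3/2$. We call $z$ {\em idle} if no pair is due.

To {\em cut} the letter $i$ means to replace $z$ by $q(z-e_i)$. We allow some times, at least $g$ apart, to be {\em reserved}. At a reserved time, replace $z$ by $qz$. At any other time, cut the larger coordinate of a due pair if there is one, and otherwise cut an ordinary coordinate exceeding $1$. The rule keeps all coordinates positive, and the quotient of a pair changes only when that pair is cut.

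Suppose the vector is idle at time $n$. We claim that, for as long as the rule can be followed, it is idle again at one of the times $n+1,\dots,n+14$, and every cut of a pair in between leaves that pair with quotient less than $1/2$.

During these steps the paired coordinates stay below $1.3\cdot1.05$, and one that has been cut stays below $1$. So there are at most twelve cuts of pairs and at most one reserved time, which proves the first assertion. At each of these cuts we have $\vartheta<t\leq1.05\,\vartheta$. This is clear for the first cut of a pair, and a second cut concerns the coordinate that was the smaller one at time $n$, when it was at most $1$. If $\vartheta=1$, then $t-1\leq0.05$ and $s>0.1$. If $\vartheta=1.3$, then $t-1>0.3$ and $s<0.14$. In both cases the new quotient is less than $1/2$, as claimed.

\medskip
{\em Step 2: Reaching a good state.} Call a vector {\em good} if it is positive and idle and all six quotients are less than $1/2$. Run the rule from $x\in\inte P$ with no reserved times. It never fails, because in an idle state the ordinary coordinates add up to at least $H-12>d-11$. A coordinate that is never cut again would grow without bound. So an idle state occurs, and every pair is cut afterwards. By Step 1, $x$ has a good remainder $z$. It suffices to show that $R_N(z)\to P$.

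Subtracting sufficiently small nonnegative amounts from the coordinates of a good vector leaves it good. Fix $n_0$ such that this holds for $z$ and all amounts up to $3q^{-n_0}$.

\medskip
{\em Step 3: Prescribing the reserved letters.} For $N>n_0$, reserve the times $n_0,n_0+g,\dots,n_0+Jg$, where $J$ is maximal with $n_0+Jg<N$. Prescribe arbitrary letters $a_n$ at the reserved times $n$. We claim that they can be completed to a word $u=a_0\cdots a_{N-1}$ with $T_uz\in P$.

Since $\sum_{k\geq0}Q^{-k}\leq3$, the vector
\begin{equation*}
\tilde z:=z-\sum_{n\text{ reserved}}q^{-n}e_{a_n}
\end{equation*}
is good. Run the rule from $\tilde z$. At time $n$ the coordinates add up to
\begin{equation*}
H-\sum_{n'\geq n,\ n'\text{ reserved}}q^{n-n'}\geq H-3 .
\end{equation*}
By Step 1, all quotients stay below $1/2$. At an idle time the paired coordinates therefore add up to less than $9$, and the ordinary ones to more than $H-12>d-11$. So the rule never fails. The positive vector reached at time $N$ equals $T_uz$ for the completed word $u$, which proves the claim.

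\medskip
{\em Step 4: Adjusting the reserved letters.} Put $b:=N-n_0-Jg$, so that $1<q^b<2$. By \eqref{eq:state}, the reserved letters contribute $-q^b\xi$ to $T_uz$, where
\begin{equation*}
\xi=\sum_{j=0}^JQ^je_{i_j}
\end{equation*}
and $i_0,\dots,i_J$ are these letters in reverse order.

Let $\varepsilon>0$, and choose $M$ with $M\varepsilon\geq H$. By (F1), the values at $Q$ of the polynomials with coefficients in $\{0,\pm1\}$ remain dense if all exponents are required to exceed a given bound. So we can find $2Md$ such polynomials with pairwise disjoint supports and with values in $(\varepsilon,2\varepsilon)$. Assign $2M$ of them to each $i\in\{1,\dots,d\}$. For all large $N$, their supports lie in $[0,J]$.

Given a polynomial assigned to $i$, put the letter $i$ where its coefficient is $1$ and the letter $0$ where it is $-1$, or do the reverse. The two choices change $\xi$ by the value of the polynomial times $e_i-e_0$. For each $i$, make the first choice for $M$ polynomials and the second for the other $M$. Fill the remaining reserved positions arbitrarily, and complete to a word $u$ with $T_uz\in P$ by Step 3.

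By switching choices, we can now change the coordinates $1,\dots,d$ of $T_uz$ independently, by any amounts in $[-H,H]$, with error at most $4\varepsilon$. So for every state $z'$ there is $u'\in A^N$ such that $T_{u'}z$ is within $4d\varepsilon$ of $z'$. If all coordinates of $z'$ exceed $4d\varepsilon$, then $T_{u'}z\in R_N(z)$. This holds for all large $N$, and $\varepsilon$ was arbitrary. Hence $R_N(z)\to P$.
\end{proof}

\end{document}
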